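\documentclass[11pt]{article}
\usepackage{amsmath}

\title{Status of the FGY Model:\\ Normal Ordering and the Sign of CP Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The model of Frampton, Glashow and Yanagida (FGY) ties the sign of the cosmological baryon number $B$ to the sign of CP violation in neutrino oscillations \cite{FGY,Frampton}. It is believed to be incompatible with the normal ordering of neutrino masses, which the data now favor. We show that the model's own radiative corrections can remove this difficulty, and that the sign relation then becomes sharper.

The paper has three parts:

(I) Earlier work (Section 2).

(II) Running of the zeros, and classification of the six textures (Sections 3 and 4).

(III) The link between $B$ and the Dirac phase $\delta$ (Section 5).

When the zeros are imposed near the Planck scale, two of the six textures give normal ordering at perturbative coupling. No Yukawa coupling or phase is added. In both, the leptogenesis asymmetry is a calculable multiple of the Jarlskog invariant, and $B>0$ requires $\sin2\delta>0$. For the original FGY texture, with central values of the mixing angles, the prediction is
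\begin{equation}
180^\circ<\delta\le207^\circ .
\end{equation}
There is one cost. The heavier neutrino has a Yukawa coupling near $1.6$, so the Higgs potential must be stabilized. A singlet scalar with no coupling to leptons is enough (Section 6).

\section{Rise and Fall of the FGY Model 2002--2026}

The FGY model realizes Sakharov's program \cite{Sakharov} through leptogenesis \cite{FY}. It has two right-handed neutrinos and two zeros in their Yukawa matrix. Its sign prediction depends on the position of the zeros, and also on which heavy neutrino is lighter \cite{RS}.

For normal ordering it gives $\sin\theta_{13}\approx0.08$, about half the measured value \cite{HIY}. Running below the lighter heavy mass does not help \cite{ZZ}, nor does moving zeros into other matrices \cite{BFJ}. Global fits including JUNO now prefer normal ordering by up to $\Delta\chi^2\simeq14$, depending on the atmospheric data used \cite{NuFIT,Beccaria}.

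The known remedies change the ansatz. One may fill the zeros with small free entries \cite{Rink}, or add mixing to the charged-lepton matrix \cite{BJY}. Most recently, Wang and Zhao replace one zero by a restriction on the phases \cite{WZ}. Their single-phase version has twelve configurations, and the sign of $B$ depends on the choice. Sign relations with normal ordering are also known in models with further flavor structure \cite{King,STT}.

The closest idea to ours is that of Hagedorn, Kersten and Lindner \cite{HKL}. They observed that running above a see-saw threshold lifts zeros of the light mass matrix and can make forbidden patterns allowed. We solve this running for the FGY model. It lifts one zero by an amount of calculable sign, and this is what keeps the link to $B$ unambiguous.

We use the standard parametrization of the mixing matrix $U$, with $s_{ij},c_{ij},t_{ij}$ the sines, cosines and tangents, and
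\[
J=s_{12}c_{12}s_{23}c_{23}c_{13}^2s_{13}\sin\delta .
\]
For normal ordering $m_1=0$, and we put $r=m_2/m_3$. The central values \cite{NuFIT} are
\begin{equation}
s_{12}^2=0.304,\quad s_{13}^2=0.0224,\quad s_{23}^2=0.48,\quad r=0.172,\quad m_3=0.0501~{\rm eV},
\label{central}
\end{equation}
with $\delta=(207^{+24}_{-38})^\circ$. Ref.~\cite{Beccaria} finds $\delta=1.08\pi\simeq194^\circ$. Our inequalities hold throughout the box
\begin{equation}
s_{12}^2\in[0.28,0.33],\quad s_{13}^2\in[0.020,0.024],\quad s_{23}^2\in[0.4,0.6],\quad r\in[0.165,0.18],
\label{box}
\end{equation}
which contains the $3\sigma$ ranges.

\section{The Model}

Let $(\alpha,\beta,\gamma)$ be a permutation of $(e,\mu,\tau)$, with parity $\zeta=\pm1$. In terms of left-handed fields,
\begin{equation}
-{\cal L}=\tfrac12N^TMN+N^TD\,l\,H+e^{cT}E\,l\,H^\dagger+{\rm h.c.}
\end{equation}
At a scale $\Lambda$ we take $E$ diagonal and
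\begin{equation}
M=\begin{pmatrix}M_1&0\\0&M_2e^{-i\eta}\end{pmatrix},\qquad
D=\begin{pmatrix}0&b&b'\\a&a'&0\end{pmatrix},
\label{texture}
\end{equation}
with columns in the order $\alpha,\beta,\gamma$. Rephasing makes $a,a',b,b'$ positive, so $\eta$ is the only phase.

We take $M_1\ll M_2\ll\Lambda$. The six permutations are then the six FGY textures. The case treated in \cite{FGY} is $(\tau,\mu,e)$. The same Yukawa matrix with the heavy masses in the opposite order is $(e,\mu,\tau)$.

The coupling $Y=(a^2+a'^2)^{1/2}$ is of order one, and we keep all powers of $Y^2\ln(\Lambda/M_2)$. We drop corrections of order $M_1/M_2$, corrections quadratic in $b,b'$, charged-lepton couplings in loops, and squared ratios of charged-lepton masses. Each is below one per cent for the solutions found below.

With $t=\ln\mu$, the one-loop equations are \cite{AKLRS}
\begin{align}
16\pi^2\dot D&=D\left(\tfrac32D^\dagger D+f\right),\qquad
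16\pi^2\dot E=E\left(-\tfrac32D^\dagger D+f'\right),\nonumber\\
16\pi^2\dot M&=DD^\dagger M+M(DD^\dagger)^T ,
\end{align}
where $f,f'$ are flavor blind. Substitution shows that they are solved by
\[
D=c\,ZD_\Lambda I,\qquad E=c'E_\Lambda K,\qquad M=ZM_\Lambda Z^T .
\]
Here $c,c'$ are positive numbers, and $Z,I,K$ are real matrices which equal the identity at $\Lambda$ and obey
\[
16\pi^2\dot Z=DD^\dagger Z,\qquad16\pi^2\dot I=\tfrac12ID^\dagger D,\qquad16\pi^2\dot K=-\tfrac32KD^\dagger D .
\]
To our accuracy $D^\dagger D=Y^2\Pi$, where $\Pi$ projects on the fixed direction $(a,a',0)$. At $\mu=M_2$ we therefore have
\begin{equation}
I=1-\Pi+\rho\Pi,\quad K=1-\Pi+\rho^{-3}\Pi,\quad
\rho=\exp\left(-\int_{\ln M_2}^{\ln\Lambda}\frac{Y^2\,dt}{32\pi^2}\right)<1 .
\label{IK}
\end{equation}

Now integrate out $N_2$. The remaining neutrino has the Yukawa row $D_1-(M_{12}/M_{22})D_2$. Since $M_{12}/M_{22}=Z_{12}/Z_{22}$ at leading order in $M_1/M_2$, this row is proportional to $(0,b,b')I$. Further running only rescales the two see-saw contributions. The light mass matrix is thus, up to an overall sign,
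\begin{equation}
L=e^{i\eta}xx^T+yy^T,\qquad x^T\propto(a,a',0),\quad y^T\propto(0,b,b')I ,
\label{L}
\end{equation}
with $x$ and $y$ real.

We must still return to the charged-lepton mass basis. The matrix $K$ leaves flavor $\gamma$ alone, so $x_\gamma=0$ survives. Let ${\bf e}_\ell$ be the unit flavor vectors at $\Lambda$. Then $E^\dagger E$ is a sum of terms $(K{\bf e}_\ell)(K{\bf e}_\ell)^T$ weighted by hierarchical squared Yukawa couplings. The heavier of the leptons $\alpha,\beta$ therefore points along its own $K{\bf e}_\ell$.

In the mass basis at any scale, write $\hat x=(\sin\psi,\cos\psi,0)$ and $\hat x_\perp=(\cos\psi,-\sin\psi,0)$, and define
\begin{equation}
X=-\tan\psi\;\frac{y\cdot\hat x}{y\cdot\hat x_\perp}.
\label{Xdef}
\end{equation}
At $\Lambda$ we have $y_\alpha=0$, which gives $X=1$. The matrix $I$ multiplies the ratio in Eq.~(\ref{Xdef}) by $\rho$. If $\beta$ is heavier than $\alpha$, its new direction is
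\[
K{\bf e}_\beta=\rho^{-3}\cos\psi_\Lambda\,\hat x-\sin\psi_\Lambda\,\hat x_\perp ,
\]
so $\tan\psi$ is multiplied by $\rho^3$. If $\alpha$ is heavier, the same step with $K{\bf e}_\alpha$ gives $\rho^{-3}$. Hence
\begin{equation}
X=\rho^4<1\quad(m_\alpha<m_\beta),\qquad X=\rho^{-2}>1\quad(m_\alpha>m_\beta).
\label{X}
\end{equation}
The positive number $X$ carries the whole effect of the running on the texture.

The massless state lies along
\[
n=x\times y=|x|\,(y_\gamma\cos\psi,\;-y_\gamma\sin\psi,\;-y\cdot\hat x_\perp).
\]
In terms of $n$, Eq.~(\ref{Xdef}) has the two equivalent forms
\begin{equation}
x\cdot y=-X\frac{n_\alpha n_\gamma}{n_\beta},\qquad
\frac{y_\alpha}{y_\gamma}=(X-1)\frac{n_\alpha n_\gamma}{n_\alpha^2+n_\beta^2}.
\label{key}
\end{equation}
Since $L_{\gamma\ell}=y_\gamma y_\ell$ and $n_\ell\propto U_{\ell1}$, the second form is the rephasing-covariant sum rule
\begin{equation}
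\frac{L_{\gamma\alpha}}{L_{\gamma\gamma}}=(X-1)\,\frac{U_{\alpha1}^*U_{\gamma1}}{1-|U_{\gamma1}|^2}.
\label{sumrule}
\end{equation}
It replaces the FGY condition $L_{\gamma\alpha}=0$.

The sum rule is also sufficient. Suppose that a rank-two $L$ obeys it with $X>0$. Choose phases so that all $U_{\ell1}$ are real and $L_{\gamma\gamma}>0$, and put $y_\ell=L_{\gamma\ell}/\sqrt{L_{\gamma\gamma}}$. Eq.~(\ref{sumrule}) makes $y_\alpha$ real, and $y\cdot n=0$ makes $y_\beta$ real. The matrix $L-yy^T$ has rank one, has a vanishing $\gamma$ row, and annihilates the real vector $n$. It therefore equals $e^{i\eta}xx^T$ with $x$ real and $x_\gamma=0$. If $X$ lies on the side of $1$ required by Eq.~(\ref{X}), undoing Eq.~(\ref{IK}) returns the texture (\ref{texture}).

\section{Classification of the Six Textures}

Define
\[
A_i=U_{\alpha i}U_{\gamma i}^*,\qquad P_i=|U_{\gamma i}|^2,\qquad\omega=P_2+P_3 .
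\]
Unitarity gives $A_1+A_2+A_3=0$. With $U^TLU$ diagonal, the conjugate of Eq.~(\ref{sumrule}) reads
\[
A_3+re^{i\phi}A_2=(X-1)\frac{A_1}{\omega}\left(P_3+re^{i\phi}P_2\right),
\]
where $\phi=2\arg(U_{\gamma2}/U_{\gamma3})$ contains the Majorana phase. Equivalently,
\begin{equation}
\Omega-XP_3=re^{i\phi}(\Omega+XP_2),\qquad
\Omega=\frac{P_2A_3-P_3A_2}{A_1}=P_3+\omega\frac{A_3}{A_1}.
\label{phase}
\end{equation}
This fixes $\phi$, provided that the moduli of the two sides agree. The moduli agree when $X$ is a root of
\begin{equation}
F(X)=(P_3^2-r^2P_2^2)X^2-2(P_3+r^2P_2)\,{\rm Re}\,\Omega\;X+(1-r^2)|\Omega|^2 .
\label{F}
\end{equation}
Unitarity also gives
\begin{equation}
|\Omega|=\left|\frac{U_{\gamma2}U_{\gamma3}U_{\beta1}}{U_{\alpha1}U_{\gamma1}}\right|,\qquad
|{\rm Im}\,\Omega|=\frac{\omega|J|}{|U_{\alpha1}U_{\gamma1}|^2}.
\label{Omega}
\end{equation}

Clearly $F(0)>0$. Also $F(1)=\omega^2(|A_3|^2-r^2|A_2|^2)/|A_1|^2$. If $\alpha$ or $\gamma$ is the electron, then in the box (\ref{box})
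\[
\frac{r|A_2|}{|A_3|}\le r\left(\frac{s_{12}c_{12}\max(t_{23},1/t_{23})}{s_{13}}+s_{12}^2\right)<0.8 ,
\]
so $F(1)>0$. This is the known failure of the model without running. We now take the three positions of the electron in turn.

\medskip\noindent
(a) $\beta=e$. Take $(\mu,e,\tau)$; the other case has the conjugate $A_i$. In the standard parametrization $A_3>0$ and
\begin{align*}
-A_2&=c_{12}^2s_{23}c_{23}\,(1-t_{12}t_{23}s_{13}e^{i\delta})\,(1+t_{12}s_{13}e^{-i\delta}/t_{23}),\\
-A_1&=s_{12}^2s_{23}c_{23}\,(1+t_{23}s_{13}e^{i\delta}/t_{12})\,(1-s_{13}e^{-i\delta}/(t_{12}t_{23})).
\end{align*}
In the box, $|\arg(-A_2)|<16^\circ$ and $|\arg(-A_1)|<36^\circ$, so ${\rm Re}\,\Omega<0$. Since $P_3>rP_2$, all coefficients of $F$ are positive. Both textures are excluded for every $X>0$.

\medskip\noindent
(b) $\gamma=e$. Here $P_3\le0.024$ and $rP_2>0.045$, so $F$ is concave and hence positive on $[0,1]$. This excludes $(\mu,\tau,e)$, which has $X<1$.

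The texture $(\tau,\mu,e)$ has $X>1$, and there is one such root. At the central values it is $1.85$ for $\delta=0$ and $2.66$ for $\delta=\pi$. It lies between these for other $\delta$, because $|A_1|^2F$ is linear in $\cos\delta$. By Eq.~(\ref{Yrun}) below, $Y$ would have to grow by a factor $X^{5/2}>4.5$ between $M_2$ and $\Lambda$. This is too close to a Landau pole for a perturbative treatment, and we set the case aside.

\medskip\noindent
(c) $\alpha=e$. Take $(e,\mu,\tau)$, for which we need a root in $(0,1)$. Now $F$ is convex. The identity
\[
(P_3^2-r^2P_2^2)(1-r^2)=(P_3+r^2P_2)^2-r^2\omega^2
\]
shows that its roots are real precisely when $(P_3+r^2P_2)|{\rm Im}\,\Omega|\le r\omega|\Omega|$. By Eq.~(\ref{Omega}) this is
\begin{equation}
|J|\le\frac{r\,|U_{e1}U_{\mu1}U_{\tau1}|\,|U_{\tau2}U_{\tau3}|}{|U_{\tau3}|^2+r^2|U_{\tau2}|^2}.
\label{window}
\end{equation}
Using $2|U_{\mu1}U_{\tau1}|\le1-|U_{e1}|^2$, this implies in the box
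\[
|\sin\delta|\le\frac{r(s_{12}^2+c_{12}^2s_{13}^2)(c_{12}t_{23}+s_{12}s_{13})}{s_{12}\,c_{13}^2\,s_{13}\sin2\theta_{23}}<0.91 ,
\]
and so $|\cos\delta|>0.4$.

Since $F(0)$ and $F(1)$ are positive, the roots lie in $(0,1)$ exactly when the minimum of $F$ does. Put
\[
T=\frac{A_3}{A_1}=\frac{1}{c_{12}^2(ge^{i\delta}-1)},\qquad g=\frac{t_{12}t_{23}}{s_{13}}\in(3.2,6.1).
\]
By Eqs.~(\ref{phase}) and (\ref{F}), the minimum lies in $(0,1)$ if and only if
\begin{equation}
P_3+\omega\,{\rm Re}\,T>0\qquad{\rm and}\qquad-{\rm Re}\,T>\frac{r^2P_2}{P_3+r^2P_2}.
\label{two}
\end{equation}
For $\cos\delta>0.4$ we have ${\rm Re}\,T>0$, and the second condition fails. For $\cos\delta<-0.4$,
\[
-{\rm Re}\,T\ge\frac{1+0.4g}{0.72(1+g)^2}>0.09 ,
\]
while the right side of the second condition is below $0.06$. In this range also $|T|\le1/(c_{12}^2g)<P_3$, because $s_{13}<s_{12}c_{12}s_{23}c_{23}c_{13}^2$ in the box. Both conditions then hold.

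\medskip
We conclude that \emph{the texture $(e,\mu,\tau)$ reproduces a normally ordered data set for some $X\in(0,1)$ if and only if $\cos\delta<0$ and Eq.~(\ref{window}) holds.} At the central values this means $|\delta-180^\circ|\le27^\circ$. The half-width goes from $26^\circ$ at $s_{23}^2=0.44$ to $32^\circ$ at $s_{23}^2=0.58$.

The texture $(e,\tau,\mu)$ follows from $\theta_{23}\to\pi/2-\theta_{23}$ and $\delta\to\delta+\pi$. At the central values it requires $|\delta|\le29^\circ$.

\section{Connecting Link}

We now compute the CP violation at low and at high energy, for all six textures and any $X$.

At low energy, put $h=LL^\dagger$. The standard invariant \cite{BMNR} is
\begin{equation}
\xi_L={\rm Im}(h_{\alpha\beta}h_{\beta\gamma}h_{\gamma\alpha})=-\zeta J\,m_2^2m_3^2\,\Delta m^2_{32}.
\label{xiJ}
\end{equation}
From Eq.~(\ref{L}) we have $h_{\ell\ell'}=z_\ell^TGz_{\ell'}$, with
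\[
z_\ell=\begin{pmatrix}x_\ell\\y_\ell\end{pmatrix},\qquad
G=\begin{pmatrix}|x|^2&(x\cdot y)e^{i\eta}\\(x\cdot y)e^{-i\eta}&|y|^2\end{pmatrix},\qquad\det G=|n|^2 .
\]
The product of the nonzero eigenvalues of $h$ is $|n|^4$. Hence $|n|^2=m_2m_3$ and $n_\ell^2=m_2m_3|U_{\ell1}|^2$.

We claim that
\begin{equation}
\xi_L=\det G\;\,{\rm Im}\,G_{12}\;\,n_\alpha n_\beta n_\gamma .
\label{factor}
\end{equation}
The $n_\ell$ are the $2\times2$ determinants of pairs of $z$'s. Both sides are therefore unchanged by a real change of basis in the $z$ plane, and we may take ${\rm Re}\,G=1$. Write $q={\rm Im}\,G_{12}$. Then
\[
h_{\ell\ell'}=|z_\ell||z_{\ell'}|(\cos\theta+iq\sin\theta),
\]
where $\theta$ is the oriented angle from $z_\ell$ to $z_{\ell'}$. The three angles sum to zero, so
\[
{\rm Im}\prod(\cos\theta+iq\sin\theta)=q(1-q^2)\prod\sin\theta ,
\]
which is Eq.~(\ref{factor}).

Inserting Eq.~(\ref{key}) gives $\xi_L=-X|n|^2n_\alpha^2n_\gamma^2\sin\eta$. Comparison with Eq.~(\ref{xiJ}) yields
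\begin{equation}
\zeta J\,\Delta m^2_{32}=X\,m_2m_3\,|U_{\alpha1}U_{\gamma1}|^2\sin\eta .
\label{low}
\end{equation}

At high energy, the lepton asymmetry per $N_1$ decay is, in the basis of positive heavy masses \cite{CRV,BDP},
\begin{equation}
\varepsilon_1=-\frac{3}{16\pi}\frac{M_1}{M_2}\frac{{\rm Im}[(DD^\dagger)_{12}^2]}{(DD^\dagger)_{11}}
=\frac{3kM_1}{16\pi v^2}\,\frac{(x\cdot y)^2\sin\eta}{|y|^2}.
\label{high}
\end{equation}
Here $v=174$ GeV, and $k>0$ is the flavor-blind factor by which $L$ runs from low energy up to the heavy scale. Eliminating $x\cdot y$ and $\eta$ with Eqs.~(\ref{key}) and (\ref{low}), we reach the main result:
\begin{equation}
\boxed{\;\varepsilon_1=\zeta\,\frac{3kM_1}{16\pi v^2}\;\frac{X\,\Delta m^2_{32}}{|y|^2\,|U_{\beta1}|^2}\;J\;}
\label{main}
\end{equation}
Every factor other than $\zeta$ and $J$ is positive, however strong the running.

As in \cite{FGY}, we take $B$ to come from $N_1$ decay, so that $B\propto-\varepsilon_1$ with a positive efficiency factor. Then
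\begin{equation}
B>0\quad\Longleftrightarrow\quad\zeta\sin\delta<0 .
\end{equation}
For $(\tau,\mu,e)$ and $X=1$ this is the relation of \cite{FGY,Frampton}. Combined with Section 4, it gives at the central values
\begin{align}
(e,\mu,\tau):&\qquad180^\circ<\delta\le207^\circ ,\label{pred}\\
(e,\tau,\mu):&\qquad\phantom{18}0^\circ<\delta\le29^\circ .\label{mirror}
\end{align}
Normal ordering has selected the order of the heavy masses, and the sign of $\cos\delta$ identifies the texture. Both discrete ambiguities of the FGY prediction are thus resolved by oscillation data, and in either case $B>0$ requires $\sin2\delta>0$.

The range (\ref{pred}) lies inside the present $1\sigma$ interval. The range (\ref{mirror}) lies near the edge of the $3\sigma$ interval, or beyond it \cite{NuFIT}. A measurement of $\delta$ near $270^\circ$, or in the second quadrant, would exclude both.

For $(e,\mu,\tau)$ the sign is also unchanged when the plasma resolves the $\tau$ flavor. The asymmetry in flavor $\ell$ is proportional to $x_\ell y_\ell$, and $x_\tau=0$. All of $\varepsilon_1$ therefore goes into the unresolved $e$--$\mu$ combination. We have not solved the kinetic equations in the crossover between the one-flavor and two-flavor regimes.

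\section{Further Properties}

\noindent1) \emph{The parameters are determined.} For given $\Lambda$, the seven parameters in Eq.~(\ref{texture}) follow from the six oscillation parameters and the size of $B$.

Above $M_2$ we have $16\pi^2\dot Y=\frac52Y^3$; the top and gauge terms change this by a few per cent. So $\rho^5=Y(M_2)/Y(\Lambda)$, and for $m_\alpha<m_\beta$
\begin{equation}
X^{5/2}=\frac{Y^2(M_2)}{Y^2(\Lambda)}=1-\frac{5Y^2(M_2)}{16\pi^2}\ln\frac{\Lambda}{M_2},\qquad
M_2=\frac{Y^2(M_2)\,v^2}{k\,|x|^2}.
\label{Yrun}
\end{equation}
For $m_\alpha>m_\beta$ the first relation becomes $X^{5/2}=Y(\Lambda)/Y(M_2)$.

The lengths of $x$ and $y$ follow from $h_{\gamma\gamma}=y_\gamma^2|y|^2$, $|x|^2y_\gamma^2=m_2m_3\omega$ and $|x|^2|y|^2=|n|^2+(x\cdot y)^2$:
\[
|y|^4=\frac{m_3^2P_3+m_2^2P_2}{\omega}\left(1+X^2\left|\frac{U_{\alpha1}U_{\gamma1}}{U_{\beta1}}\right|^2\right),\qquad
|x|^2=\frac{m_2m_3\,\omega\,|y|^2}{m_3^2P_3+m_2^2P_2}.
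\]
The washout parameter is $k|y|^2$ with $|y|^2\simeq0.055$ eV. In this strong-washout regime the baryon-to-photon ratio is \cite{BDP}
\[
\eta_B\simeq-0.96\times10^{-2}\,\varepsilon_1\times0.02\left(\frac{0.01~{\rm eV}}{k|y|^2}\right)^{1.1}.
\]

The table evaluates these formulae for $(e,\mu,\tau)$. We use Eq.~(\ref{central}), $\eta_B=6.1\times10^{-10}$, $\Lambda=2.4\times10^{18}$ GeV and $k\simeq1.5$. We take the larger root of $F$, since the smaller one needs stronger coupling. The two heavy masses are estimates, good to a factor of about two.

\begin{center}
\begin{tabular}{ccccccc}
\hline
$\delta$&$X$&$|L_{ee}|$ (meV)&$Y(M_2)$&$Y(\Lambda)$&$M_2$ (GeV)&$M_1$ (GeV)\\
\hline
$190^\circ$&0.74&1.44&1.6&2.3&$4\times10^{15}$&$6\times10^{12}$\\
$195^\circ$&0.73&1.45&1.6&2.4&$4\times10^{15}$&$4\times10^{12}$\\
$200^\circ$&0.71&1.46&1.7&2.6&$4\times10^{15}$&$3\times10^{12}$\\
$205^\circ$&0.68&1.51&1.8&2.9&$5\times10^{15}$&$2\times10^{12}$\\
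\hline
\end{tabular}
\end{center}

The loop parameter $Y^2(\Lambda)/16\pi^2$ is between $0.03$ and $0.05$ in the table. It rises to about $0.08$ at the upper end of the range (\ref{pred}). We also have $M_1/M_2\sim10^{-3}$ and $b,b'\lesssim0.1$, as assumed. The effective mass for neutrinoless double beta decay is close to its minimum for $m_1=0$.

The second row can be checked directly in Eq.~(\ref{L}), with
\[
x=\sqrt{m_3}\,(0.190,\,0.498,\,0),\quad y=\sqrt{m_3}\,(-0.092,\,0.784,\,0.687),\quad\eta=206.6^\circ .
\]
It comes from $a'/a=2.07$ and $b/b'=1.22$ at $\Lambda$.

\bigskip\noindent
2) \emph{Higher loops do not change the sum rule or the link.} With $b,b'$ and $E$ switched off, the lepton sector conserves CP. It also has a $U(2)$ symmetry acting on the doublets orthogonal to $x$. Work to first order in the small couplings and to leading order in $M_1/M_2$. Running and threshold corrections of any loop order then act through matrices
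\[
I=1-\Pi+p\,\Pi,\qquad K=1-\Pi+p'\,\Pi ,
\]
with $p,p'$ real, and positive while perturbation theory holds. Section 3 goes through with $X=p/p'$ for $m_\alpha<m_\beta$, and $X=pp'$ otherwise. Eqs.~(\ref{sumrule}), (\ref{window}) and (\ref{main}) keep their form. The one-loop calculation is needed only for the sign of $X-1$ and for the value of $M_2$.

\bigskip\noindent
3) \emph{The effect is absent with supersymmetry.} There only wave functions are renormalized, so $p'=p<1$, provided that $\tan\beta$ is small enough to neglect the $\tau$ coupling in loops. Then $X=1$ for $m_\alpha<m_\beta$ and $X<1$ otherwise. Section 4 excludes all six textures.

\bigskip\noindent
4) \emph{The vacuum must be stabilized.} For the potential $\lambda(H^\dagger H)^2$, the dominant terms above $M_2$ are
\[
16\pi^2\dot\lambda=24\lambda^2+4\lambda Y^2-2Y^4 .
\]
Starting from the small standard-model value, $\lambda$ would become large and negative. The model therefore cannot stand with the standard Higgs sector alone.

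A known remedy is a singlet scalar whose threshold raises $\lambda$ at tree level \cite{Lebedev,EM}. The following one-loop estimate shows what is needed. The ratio $R=\lambda/Y^2$ obeys $16\pi^2\dot R=Y^2(24R^2-R-2)$, which has the constant solution $R=0.31$. This keeps $\lambda$ positive up to $\Lambda$ and gives $\lambda(M_2)\simeq0.8$. Running down with $16\pi^2\dot\lambda\simeq24\lambda^2$ gives $\lambda\simeq0.3$ at $10^9$ GeV. A singlet of about this mass, with a threshold shift of about $0.3$, then matches on to the standard model. It need not couple to leptons, so it affects our formulae only through $k$.

\bigskip\noindent
5) \emph{The zeros are boundary conditions.} In \cite{Frampton} it was proposed to protect them by a symmetry. Here any such protection must end at $\Lambda$, because the running of one zero is what supplies the missing part of $\theta_{13}$. We have not constructed the theory above $\Lambda$.

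\begin{thebibliography}{99}
\bibitem{FGY} P.H. Frampton, S.L. Glashow and T. Yanagida, Phys. Lett. {\bf B548}, 119 (2002). {\tt hep-ph/0208157}.
\bibitem{Frampton} P.H. Frampton, \emph{Status of the Standard Model}, arXiv preprint (October 2003).
\bibitem{Sakharov} A.D. Sakharov, JETP Lett. {\bf 5}, 24 (1967).
\bibitem{FY} M. Fukugita and T. Yanagida, Phys. Lett. {\bf B174}, 45 (1986).
\bibitem{RS} M. Raidal and A. Strumia, {\tt hep-ph/0210021}.
\bibitem{HIY} K. Harigaya, M. Ibe and T.T. Yanagida, {\tt arXiv:1205.2198}.
\bibitem{ZZ} J. Zhang and S. Zhou, {\tt arXiv:1505.04858}.
\bibitem{BFJ} D.M. Barreiros, R.G. Felipe and F.R. Joaquim, {\tt arXiv:1802.04563}.
\bibitem{NuFIT} I. Esteban \emph{et al.}, NuFIT 7.0, {\tt arXiv:2612.27390}.
\bibitem{Beccaria} M. Beccaria \emph{et al.}, {\tt arXiv:2612.18488}.
\bibitem{Rink} T. Rink and K. Schmitz, {\tt arXiv:1611.05857}.
\bibitem{BJY} D.M. Barreiros, F.R. Joaquim and T.T. Yanagida, Phys. Rev. {\bf D102}, 055021 (2020).
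\bibitem{WZ} X.-Y. Wang and Z.-h. Zhao, {\tt arXiv:2610.11789}.
\bibitem{King} S.F. King, {\tt arXiv:1304.6264}.
\bibitem{STT} Y. Shimizu, K. Takagi and M. Tanimoto, {\tt arXiv:1711.03863}.
\bibitem{HKL} C. Hagedorn, J. Kersten and M. Lindner, {\tt hep-ph/0406103}.
\bibitem{AKLRS} S. Antusch, J. Kersten, M. Lindner, M. Ratz and M.A. Schmidt, {\tt hep-ph/0501272}.
\bibitem{BMNR} G.C. Branco, T. Morozumi, B.M. Nobre and M.N. Rebelo, {\tt hep-ph/0107164}.
\bibitem{CRV} L. Covi, E. Roulet and F. Vissani, {\tt hep-ph/9605319}.
\bibitem{BDP} W. Buchm\"uller, P. Di Bari and M. Pl\"umacher, {\tt hep-ph/0401240}.
\bibitem{Lebedev} O. Lebedev, {\tt arXiv:1203.0156}.
\bibitem{EM} J. Elias-Mir\'o, J.R. Espinosa, G.F. Giudice, H.M. Lee and A. Strumia, {\tt arXiv:1203.0237}.
\end{thebibliography}

\end{document}
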